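# Periodic point vortex motions in planar domains without nondegeneracy assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartsch and Gebhard constructed global continua of periodic solutions of the $N$-vortex problem in a planar domain. They assumed nonzero total vorticity and a nondegenerate relative equilibrium. We improve their theorem in two directions. First, for vorticities of one sign, or with one dominant vortex opposite to all the others, we remove nondegeneracy and exclude collisions along the continuum. In a smooth bounded domain that is not doubly connected, this gives a continuum that contains every period or reaches the boundary. Second, for arbitrary vorticities other than a two-vortex dipole, we find solutions of every small minimal period in every bounded domain that is regular for the Dirichlet problem.

## 1. Introduction

Let $\Omega\subset\mathbb C$ be a domain, let $g\in C^2(\Omega\times\Omega)$ be real and symmetric, and put $h(a)=g(a,a)$. Fix $N\ge2$ and $\Gamma_1,\dots,\Gamma_N\in\mathbb R\setminus\{0\}$, with sum $\sigma$. Write $\nabla=\partial_x+i\partial_y$. On the space $\mathcal F_N(\Omega)$ of $N$ distinct points of $\Omega$ we consider
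$$
\Gamma_k\dot z_k=i\nabla_{z_k}K(z),\qquad K=K_0+F,\tag{1}
$$
where
$$
K_0=\sum_{j<k}\Gamma_j\Gamma_k\log|z_j-z_k|,\qquad F=\pi\sum_{j,k}\Gamma_j\Gamma_k\,g(z_j,z_k).
$$
This is the system of [BG], with time rescaled by the factor $\pi$. Equivalently, $\dot z=i(V(z)+E(z))$, where
$$
V_k(z)=\sum_{j\ne k}\frac{\Gamma_j}{\bar z_k-\bar z_j},\qquad E_k(z)=2\pi\sum_j\Gamma_j\nabla_1g(z_k,z_j).
$$
The *planar problem* is $\dot z=iV(z)$. In the *classical case*, $\Omega$ is bounded and $G(x,y)=-\frac1{2\pi}\log|x-y|-g(x,y)$ is its Dirichlet Green function.

### 1.1 Known results

Extending work of Bartsch and Dai [BD], Bartsch and Gebhard [BG, Theorem 2.1] proved the following. Assume that

- $\sigma\neq0$;
- $a_0$ is an isolated critical point of $h$ with nonzero Brouwer index;
- $Z$ is a $2\pi$-periodic relative equilibrium of the planar problem that is *nondegenerate*, meaning that its linearization has exactly three independent $2\pi$-periodic solutions.

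Then there is a connected set of periodic solutions which, for every small $r$, contains a solution located near $a_0$ with shape close to $rZ(t/r^2)$. This set is unbounded, or approaches a collision or $\partial\Omega$, or returns to period zero in an unspecified way. There is also a version in which nondegeneracy is required only within a permutation symmetry class.

Gebhard [Ge] obtained local families consisting of several clusters. His theorem allows $\sigma=0$. It requires a nondegenerate equilibrium of the cluster centres and a nondegenerate relative equilibrium for each cluster, in both cases up to symmetries. Identical vortices near the boundary are treated in [DGB].

For $N=2$ much more is known, by Bartsch–Sacchet [BS] and Féjoz–Wang [FW]. In particular, two vortices of opposite signs have periodic orbits on almost every energy level [FW]. For general $N$, Xue [X] recently proved that relative equilibria are generically finite in number. This does not give the nondegeneracy above, which also excludes resonances.

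To my knowledge, [BG] remains the best global result for general $N$, and no earlier existence theorem covers all vorticities.

### 1.2 New results

Call $\Gamma$ **definite** if $\sigma>0$ and either all $\Gamma_k$ are positive or exactly one is. Replacing $\Gamma$ by $-\Gamma$ reverses time, so results for definite vorticities also apply to their negatives. We topologize periodic solutions by the period and the uniform norm of the loop rescaled to period $2\pi$.

**Main Theorem.** *Consider the classical case.*

1. *Let $\Omega$ be regular for the Dirichlet problem. Let the vorticities be arbitrary, excluding only the case $N=2$, $\sigma=0$. Then there is a continuous family $z^T$, $0<T<T_0$, of solutions of (1) with minimal period $T$. There are infinitely many such families if $N\ge4$, or if $N=3$ and $\sigma\ne0$.*

2. *Let $\Omega$ be smooth and not doubly connected, and let $\Gamma$ be definite. Then there is a connected set of periodic solutions that contains solutions of every small minimal period and has at least one of the following properties:*
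   - *it contains solutions of every minimal period $T>0$;*
   - *its solutions come arbitrarily close to $\partial\Omega$.*

This follows from three theorems for general $g$, which we now state.

**The solution set.** Suppose $\sigma\ne0$. Put $\mathbf 1=(1,\dots,1)$ and
$$
\langle x,y\rangle=\sum_k\Gamma_kx_k\bar y_k,\quad Q(x)=\langle x,x\rangle,\quad m(x)=\frac{\langle x,\mathbf 1\rangle}{\sigma},\quad \Pi x=x-m(x)\mathbf 1 .
$$
Let $X=\ker m$, $X^\circ=X\cap\mathcal F_N(\mathbb C)$, $e=m\circ E$ and $S^1=\mathbb R/2\pi\mathbb Z$. Let $\mathcal L$ be the set of $u\in C(S^1,X^\circ)$ for which every difference $u_j-u_k$, $j\neq k$, has winding number $1$ about the origin.

Define $\mathcal S$ as the set of $(r,c,u)\in[0,\infty)\times C(S^1,\mathbb C)\times\mathcal L$ such that $y=c\mathbf 1+ru$ takes values in $\Omega^N$ and
$$
u'=i\big(V(u)+r\Pi E(y)\big),\qquad c'=ir^2e(y),\qquad \int_0^{2\pi}e(y)\,ds=0.\tag{2}
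$$
By the Arzelà–Ascoli theorem, $\mathcal S$ is locally compact.

Through $z(t)=y(t/r^2)$, the part $\mathcal S_+=\mathcal S\cap\{r>0\}$ consists exactly of the $2\pi r^2$-periodic solutions of (1) in which every pair winds once counterclockwise. The winding condition makes this period minimal.

Since $e(a\mathbf 1)=\pi\sigma\nabla h(a)$, the part with $r=0$ is
$$
\mathcal S_0=\{0\}\times\operatorname{Crit}h\times\mathcal P,\qquad \mathcal P=\{u\in\mathcal L:u'=iV(u)\}.
$$

**The index.** Let $f=\frac12Q-K_0$, and let $X_+=\{x\in X^\circ:x_1-x_2\in(0,\infty)\}$. This is an open subset of a real vector space, and it meets each rotation orbit once, transversally. We write $\nabla f$ for the gradient of $f|_{X_+}$. By identity (3) below and rotation invariance, its zero set is
$$
\mathcal R=\{b\in X_+:V(b)=b\}.
$$
These are the normalized relative equilibria $e^{is}b$.

A subset of a space is called *isolated* if it is compact and relatively open. For an isolated subset $A$ of the zero set of a vector field $v$, let $\deg(v,A)$ be the Brouwer degree of $v$ on a small neighbourhood of $A$. For an isolated set $\mathcal Z\subset\mathcal P$ put
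$$
\operatorname{ind}\mathcal Z=\deg\big(\nabla f,\{b\in\mathcal R:e^{is}b\in\mathcal Z\}\big).
$$

**Theorem 1 (continuation).** *Let $\sigma\ne0$. Let $A\subset\operatorname{Crit}h$ and $\mathcal Z\subset\mathcal P$ be isolated sets with $\deg(\nabla h,A)\ne0$ and $\operatorname{ind}\mathcal Z\ne0$. Then there is a connected set $\mathcal C\subset\mathcal S_+$, invariant under time shifts, such that:*

*(a) for every small $r>0$ there is $(r,c_r,u_r)\in\mathcal C$, and $\operatorname{dist}((c_r,u_r),A\times\mathcal Z)\to0$ as $r\to0$;*

*(b) the closure of $\mathcal C$ in $\mathcal S$ is noncompact, or it meets $\mathcal S_0\setminus(\{0\}\times A\times\mathcal Z)$.*

This contains [BG, Theorem 2.1 a)–d)]; see the remark at the end of Section 4. For definite vorticities, the hypothesis on $\mathcal Z$ can always be met, and (b) becomes much sharper.

**Theorem 2 (definite vorticities).** *Let $\Gamma$ be definite.*

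*(a) Rigidity. Every element of $\mathcal P$ is a relative equilibrium $e^{i(s+\theta)}b$ with $b\in\mathcal R$. Hence Theorem 1 applies to every isolated subset of $\mathcal R$ of nonzero degree, whatever the spectrum of the linearization.*

*(b) No collisions. For $r_1>0$ and compact $\Omega'\subset\Omega$, the set of $(r,c,u)\in\mathcal S$ with $r\le r_1$ and $y(S^1)\subset(\Omega')^N$ is compact. In particular, $C^{-1}r\le|z_j-z_k|\le Cr$ on this set.*

*(c) Total index. The set $\mathcal P$ is compact and $|\operatorname{ind}\mathcal P|=(N-2)!$.*

*(d) Suppose $\operatorname{Crit}h$ is compact and $\deg(\nabla h,\operatorname{Crit}h)\neq0$. Then there is a connected set $\mathcal C\subset\mathcal S_+$ that contains every small period and either contains every period or has orbits leaving every compact subset of $\Omega$.*

The third theorem places no condition on the signs or on $\sigma$. Partition the vortices into $\ell<N$ clusters with nonzero total vorticities $\kappa_1,\dots,\kappa_\ell$. Let $\mathcal H$ be the Hamiltonian $K$ of $\ell$ vortices with these vorticities. For $\ell=1$ we have $\mathcal H=\pi\sigma^2h$.

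**Theorem 3 (arbitrary vorticities).** *Let $A\subset\mathcal F_\ell(\Omega)$ be one of the following:*

*(i) a single isolated critical point of $\mathcal H$ with nonzero Brouwer index;*

*(ii) the set of minimum points, or of maximum points, of $\mathcal H|_{\overline U}$, where $U\Subset\mathcal F_\ell(\Omega)$ is open and $A\subset U$.*

*Then there is a family $z^T$, $0<T<T_0$, of solutions with minimal period $T$. As $T\to0$, the clusters have diameter $O(\sqrt T)$ and their centres of vorticity approach $A$ uniformly.*

*If some cluster has at least three vortices, there are infinitely many such families, distinguished by winding numbers. If $g$ is real analytic, each family can be chosen continuous in $T$.*

Theorem 3 is local. For vorticities that are not definite up to sign, our global statement still needs an isolated set $\mathcal Z$. We make no uniqueness claim like [BG, Theorem 2.1 e)].

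## 2. Rigidity and compactness

Write $x_{jk}=x_j-x_k$ and $d(x)=\min_{j\ne k}|x_{jk}|$. For $I\subset\{1,\dots,N\}$ put
$$
L_I=\sum_{j<k,\ j,k\in I}\Gamma_j\Gamma_k,\qquad L=L_{\{1,\dots,N\}}.
$$
Pairing the terms $(j,k)$ and $(k,j)$ gives
$$
\langle\xi,V(x)\rangle=\sum_{j<k}\Gamma_j\Gamma_k\frac{\xi_{jk}}{x_{jk}},\qquad dK_0(x)[\xi]=\operatorname{Re}\langle\xi,V(x)\rangle .\tag{3}
$$
Taking $\xi=\mathbf 1$ shows that $V(x)\in X$. Taking $\xi=x$, and then $x=u$, $\xi=u'$ for a $C^1$ loop $u\in\mathcal L$, gives
$$
\langle x,V(x)\rangle=L,\qquad \int_0^{2\pi}\langle u',V(u)\rangle\,ds=2\pi iL.\tag{4}
$$

**Lemma 4.** *If $\Gamma$ is definite, then $Q$ is definite on $X$, of some sign $\varepsilon$. Moreover $\varepsilon L>0$, and $L_I\ne0$ whenever $|I|\ge2$.*

*Proof.* This is clear if all $\Gamma_k$ are positive. Otherwise $Q$ has signature $(1,N-1)$ and $Q(\mathbf 1)=\sigma>0$. So $Q$ is negative definite on $X=\mathbf 1^\perp$.

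Let $\Gamma_{k_0}$ be the positive vorticity. If $k_0\notin I$, then $L_I>0$. If $k_0\in I$, then $0<\sum_I\Gamma_j<\Gamma_{k_0}$, and so $2L_I=(\sum_I\Gamma_j)^2-\sum_I\Gamma_j^2<0$. ∎

**Proof of Theorem 2(a).** Let $u=\sum_n\hat u(n)e^{ins}\in\mathcal P$, where $\hat u(n)\in X$. Insert $V(u)=-iu'$ into both identities (4). Parseval's formula gives
$$
\sum_n n\,Q(\hat u(n))=L,\qquad \sum_n n^2Q(\hat u(n))=L.
$$
Hence $\sum_n n(n-1)Q(\hat u(n))=0$. Since $Q$ is definite on $X$, only the modes $n=0,1$ can occur. Thus $u=q+be^{is}$ with $q,b\in X$. The winding condition gives $b_{jk}\ne0$ for $j\neq k$.

The complex conjugate of the equation $V(u)=be^{is}$ reads
$$
\sum_{j\ne k}\frac{\Gamma_j}{q_{kj}+b_{kj}\zeta}=\frac{\bar b_k}{\zeta},\qquad k=1,\dots,N.
$$
It holds for $|\zeta|=1$, hence as an identity of rational functions.

Suppose some $q_{kl}\neq0$, and put $\zeta_0=-q_{kl}/b_{kl}\ne0$. The set $I=\{j:q_j+b_j\zeta_0=q_l+b_l\zeta_0\}$ has at least two elements. Taking residues at $\zeta_0$ gives
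$$
\sum_{j\in I\setminus\{k'\}}\frac{\Gamma_j}{b_{k'j}}=0\qquad(k'\in I).
$$
Multiply by $\Gamma_{k'}b_{k'}$ and sum over $I$. The result is $L_I=0$, contradicting Lemma 4.

Thus $q\in\mathbb C\mathbf 1\cap X=\{0\}$ and $V(b)=b$. A rotation moves $b$ into $X_+$. ∎

The next estimate is a version of Shub's lemma [Sh]; see [R] for vortices. We need it with complex weights $\lambda=(\lambda_{jk})_{j<k}$. Put
$$
\alpha_\lambda(x)[\xi]=\sum_{j<k}\lambda_{jk}\frac{\xi_{jk}}{x_{jk}},\qquad \lambda_I=\sum_{j<k,\ j,k\in I}\lambda_{jk},
$$
and let $\Lambda=\{\lambda:\lambda_I\ne0\text{ whenever }|I|\ge2\}$.

**Lemma 5.** *For every compact $\Lambda'\subset\Lambda$ there is $\delta>0$ such that $|\alpha_\lambda(x)|\ge\delta/d(x)$ for all $\lambda\in\Lambda'$ and $x\in\mathcal F_N(\mathbb C)$.*

*Proof.* Otherwise there are $\lambda^n\to\lambda\in\Lambda'$ and $x^n$ with $d(x^n)|\alpha_{\lambda^n}(x^n)|\to0$. Translate, scale and pass to a subsequence, so that $x^n_k=0$ and $|x^n_l|=d(x^n)=1$ for fixed $k,l$. We may also assume that each sequence $x_j^n$ is bounded or tends to infinity.

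Let $I\supset\{k,l\}$ be the set of bounded indices. Put $\xi_j^n=x_j^n$ for $j\in I$ and $\xi^n_j=0$ otherwise. Then $\xi^n$ is bounded and $\alpha_{\lambda^n}(x^n)[\xi^n]\to\lambda_I\ne0$, a contradiction. ∎

**Proof of Theorem 2(b).** Constants below depend only on $\Gamma,g,r_1,\Omega'$. On the set in question, $|r\Pi E(y)|\le C$. Insert $V(u)=-iu'-r\Pi E(y)$ into the second identity (4):
$$
i\int Q(u')\,ds=2\pi iL+\int\langle u',r\Pi E(y)\rangle\,ds .
$$
Definiteness gives $\|u'\|_{L^2}^2\le C+C\|u'\|_{L^2}$. Therefore
$$
\|u'\|_{L^2}+\|V(u)\|_{L^2}\le C.
$$
Each loop $u_{jk}$ has bounded length and winds around $0$, so $|u_{jk}|\le C$. Since $u$ takes values in $X$, it follows that $|u|\le C$.

By (3) and Lemmas 4 and 5, $\int d(u)^{-2}ds\le C$. In particular $d(u(s_0))\ge1/C$ for some $s_0$. For every $s$, the Cauchy–Schwarz inequality gives
$$
\left|\log\frac{|u_{jk}(s)|}{|u_{jk}(s_0)|}\right|\le2\int_0^{2\pi}\frac{|u'|}{d(u)}\,ds\le C .
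$$
So $u$ takes values in a fixed compact subset of $X^\circ$. Also $c=m(y)$ is bounded.

Now (2) bounds $u'$ and $c'$ uniformly, and Arzelà–Ascoli applies. The equations and the winding numbers pass to uniform limits. ∎

## 3. The total index

We use the following form of the Poincaré–Hopf theorem.

**(PH)** Let a smooth function on an open subset $O$ of Euclidean space have compact sublevel sets and a compact critical set. Then the total degree of its gradient is $\chi(O)$.

Indeed, a high sublevel set is a deformation retract of $O$, and the gradient points outward on its boundary.

For positive vorticities, the count below belongs to the Morse theory of relative equilibria; see [R]. Complex weights let us treat both definite cases together.

**Proof of Theorem 2(c).** Compactness of $\mathcal P$ follows from part (b), applied with $g=0$ and restricted to $r=0$ and a fixed constant $c$.

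Let $\Xi=\{x\in X^\circ:x_{12}=1\}$. Write points of $X_+$ as $\rho x$ with $\rho>0$ and $x\in\Xi$, and use $\tau=\rho^2|Q(x)|$ in place of $\rho$. Then
$$
f=\Big(\frac{\varepsilon\tau}2-\frac L2\log\tau\Big)+\phi(x),\qquad \phi=\frac L2\log|Q|-K_0 .
$$
The first summand has the single critical point $\tau=|L|$, of Brouwer index $\varepsilon$. This settles $N=2$, where $\Xi$ is a point. For $N\geq3$ it remains to compute the total degree of $d\phi$ on $\Xi$.

For $\lambda\in\Lambda$ and $x\in\Xi$ consider the complex-linear form
$$
\beta_\lambda(x)[\xi]=\lambda_{\{1,\dots,N\}}\frac{\langle\xi,x\rangle}{Q(x)}-\alpha_\lambda(x)[\xi].
$$
It vanishes on $\mathbf 1$ and on $x$, and $\mathbb C^N=\mathbb C\mathbf 1\oplus\mathbb Cx\oplus T_x\Xi$. So if $\operatorname{Re}\beta_\lambda(x)$ vanishes on the complex space $T_x\Xi$, then $\beta_\lambda(x)=0$.

At such a zero, $|\alpha_\lambda(x)|\le C/|x|$, and Lemma 5 gives $d(x)\ge\delta|x|$. On $\Xi$ we have $d(x)\le1\le2|x|$. Hence the zeros remain in a compact subset of $\Xi$ while $\lambda$ remains in a compact subset of $\Lambda$.

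The set $\Lambda$ is the complement of finitely many complex hyperplanes, so it is path connected. The total degree of $\operatorname{Re}\beta_\lambda$ on $\Xi$ is therefore independent of $\lambda$.

For $\lambda_{jk}=\Gamma_j\Gamma_k$, this form is $d\phi$. For $\lambda_{jk}\equiv1$, it is the differential of
$$
\sum_{j<k}\log\frac{|Q(x)|^{1/2}}{|x_{jk}|}.
$$
Each summand is bounded below. On a sublevel set we therefore have $d(x)\ge\delta|x|$, so sublevel sets are compact. By (PH), the total degree is $\chi(\Xi)$.

Finally, $\Xi\cong\mathcal F_{N-2}(\mathbb C\setminus\{0,1\})$. The fibrations that forget one point at a time give $\chi(\Xi)=(-1)(-2)\cdots(-(N-2))$. Thus
$$
\operatorname{ind}\mathcal P=\varepsilon(-1)^N(N-2)!.\qquad∎
$$

## 4. Continuation

We use the Leray–Schauder index of an isolated set of fixed points of a continuous, locally compact map. Besides its standard properties, we need two known facts.

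**(E)** Let $S^1$ act by time shifts on a space of continuous periodic vector-valued functions, and trivially on additional finite-dimensional factors. For an equivariant map, the index of an invariant isolated set of fixed points equals the corresponding index of the restriction to the subspace fixed by $S^1$. See [BM], or apply the finite-dimensional theorem [IMV] after approximation by Fejér means.

**(W)** Let $A_1,A_2$ be disjoint closed subsets of a compact metric space. Suppose no set that is both open and closed contains $A_1$ and misses $A_2$. Then the complement of $A_1\cup A_2$ contains a connected set whose closure meets both $A_1$ and $A_2$. This is [A, Proposition 5], used in the same way in [BG].

**Proof of Theorem 1.**

*Step 1: a global phase.* For $u\in\mathcal L$, the function $e^{-is}u_{12}(s)$ has a continuous periodic argument. Let $\vartheta(u)\in\mathbb R/2\pi\mathbb Z$ be its mean value. Then $\vartheta$ is continuous, and $\vartheta(u(\cdot+\theta))=\vartheta(u)+\theta$.

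So $\mathcal S'=\mathcal S\cap\{\vartheta=0\}$ meets each time-shift orbit exactly once. We work on the open set $\{\vartheta\neq\pi\}$, where we regard $\vartheta$ as a number in $(-\pi,\pi)$.

*Step 2: a fixed point problem.* We add an unfolding parameter $\mu\in\mathbb R$, as in the derivation of the Lyapunov centre theorem from Hopf bifurcation [AY].

Let $(\cdot,\cdot)$ be the standard Hermitian product. Define $B:X\to X$ by $\langle\xi,\eta\rangle=(\xi,B\eta)$. This operator is Hermitian, and it is invertible because $\sigma\ne0$.

Write $[v]$ for the mean of a loop $v$, and $\mathcal Iv$ for the mean-zero primitive of $v-[v]$. With $Y=V(u)+r\Pi E(y)$, set
$$
\Phi_r(c,u,\mu)=\Big([c]-[e(y)]+ir^2\mathcal Ie(y),\ \ (\partial_s+1)^{-1}\big(u+(i+\mu B)Y\big),\ \ \mu-\vartheta(u)\Big).
$$
This map is continuous and locally compact, jointly in $(r,c,u,\mu)$. Its fixed points are characterized by
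$$
[e(y)]=0,\qquad c'=ir^2e(y),\qquad u'=(i+\mu B)Y,\qquad\vartheta(u)=0 .
$$
Since $dF[\xi]=\operatorname{Re}\langle\xi,E\rangle$, at a fixed point we have
$$
\frac d{ds}\big(K_0(u)+F(y)\big)=\operatorname{Re}\langle u',Y\rangle+\sigma\operatorname{Re}\big(c'\,\overline{e(y)}\big)=\mu|BY|^2 .
$$
The loop $u$ is not constant, so $Y\not\equiv0$. Integration over a period gives $\mu=0$. Thus the fixed point set of the family $\Phi_r$ is exactly $\mathcal S'\times\{0\}$.

*Step 3: the index at $r=0$.* Put $\mathcal Z'=\mathcal Z\cap\{\vartheta=0\}$. We claim that
$$
\operatorname{index}\big(\Phi_0,\,A\times\mathcal Z'\times\{0\}\big)=-\deg(\nabla h,A)\cdot\operatorname{ind}\mathcal Z.\tag{5}
$$

The map $\Phi_0$ is a product. Its first factor, $c\mapsto[c]-\pi\sigma[\nabla h(c)]$, takes values in the constants. Its index is $\deg(\pi\sigma\nabla h,A)$. This equals $\deg(\nabla h,A)$, because the dimension is two.

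The second factor $\Psi(u,\mu)$ is equivariant under $u\mapsto e^{-i\theta}u(\cdot+\theta)$. This action is the time shift of $e^{-is}u$. It preserves $\vartheta$ and $\mathcal P$. It also preserves $\mathcal Z$, which is open and closed in $\mathcal P$. Its fixed loops are $u=e^{is}b$. By (E), we need only compute the degree of $\mathrm{id}-\Psi$ on these loops, where it is the map
$$
(b,\mu)\mapsto\Big(\frac{i(b-V(b))-\mu BV(b)}{1+i},\ \arg b_{12}\Big).
$$

Multiply the first component by the complex-linear isomorphism $-i(1+i)B$, which preserves orientation. The result is $B(b-V(b))+i\mu B^2V(b)$. Under $\operatorname{Re}(\cdot,\cdot)$, this vector corresponds to the covector
$$
\xi\mapsto df(b)[\xi]+\mu\operatorname{Re}\big(\xi,iB^2V(b)\big).
$$
On the rotation direction $\xi=ib$, the covector takes the value $\mu\,\omega(b)$, where $\omega(b)=\operatorname{Re}(Bb,BV(b))$. We have $\omega(b)=|Bb|^2>0$ when $V(b)=b$.

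The degree of a covector field does not depend on coordinates. In the coordinates $b=e^{i\vartheta}x$, $x\in X_+$, our map takes the form
$$
(x,\vartheta,\mu)\mapsto\big(\nabla f(x)+\mu v(x),\ \mu\,\omega(x),\ \vartheta\big)
$$
with $v$ continuous. Near the zero set, the linear homotopy to $(\nabla f(x),\mu,\vartheta)$ does not change the zeros. The latter map has degree $-\operatorname{ind}\mathcal Z$. This proves (5).

*Step 4: the continuum.* In the one-point compactification $\mathcal S'\cup\{\infty\}$, consider the disjoint closed sets
$$
A_1=\{0\}\times A\times\mathcal Z',\qquad A_2=\{\infty\}\cup\big((\mathcal S'\cap\mathcal S_0)\setminus A_1\big).
$$
Suppose an open and closed set $\mathcal N$ contains $A_1$ and misses $A_2$. Then $\mathcal N$ is compact and open in $\mathcal S'$, and its slice at $r=0$ is $A_1$. By homotopy invariance, the index of $\Phi_r$ on the slice $\mathcal N_r$ is independent of $r$. The slice is empty for large $r$, which contradicts (5).

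By (W), there is a connected set $\mathcal C'\subset\mathcal S'\cap\mathcal S_+$ whose closure meets $A_1$ and $A_2$. Let $\mathcal C$ be the union of its time shifts. Then $\mathcal C$ is connected and satisfies (b).

For (a), choose a closed neighbourhood $\mathcal U$ of $A\times\mathcal Z$ and $r_1>0$ such that $\mathcal S\cap([0,r_1]\times\mathcal U)$ is compact and has slice $A\times\mathcal Z$ at $r=0$. Its points approach $A\times\mathcal Z$ as $r\to0$. After decreasing $r_1$, none of them lies over $\partial\mathcal U$.

The set $\mathcal C$ meets $\{r_0\}\times\mathcal U$ for some $r_0\in(0,r_1]$. Suppose it missed $\{r\}\times\mathcal U$ for some $r\in(0,r_0)$. Then $\mathcal C\cap((0,r)\times\mathcal U)$ would be a nonempty proper subset of $\mathcal C$ that is both open and closed. This is impossible, so (a) holds. ∎

**Proof of Theorem 2(d).** By part (c), Theorem 1 applies with $A=\operatorname{Crit}h$ and $\mathcal Z=\mathcal P$. There are no other points of $\mathcal S_0$, so the closure of $\mathcal C$ is noncompact. By part (b), either $r$ is unbounded on $\mathcal C$ or the orbits leave every compact subset of $\Omega$. In the first case, connectedness shows that every $r>0$ occurs. ∎

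**Remark (comparison with [BG]).** Let the signs be arbitrary, with $\sigma\ne0$. Suppose $b$ is an isolated point of $\mathcal R$, and the real-linear operator $M=i(DV(b)-\mathrm{id})$ on $X$ has no eigenvalue in $i\mathbb Z\setminus\{0\}$. Then the circle $\{e^{i(s+\theta)}b\}$ is isolated in $\mathcal P$.

To see this, note that $v=e^{-is}u$ solves $v'=i(V(v)-v)$. If nonconstant $2\pi$-periodic solutions $v_n$ tended to $b$, then a subsequence of $v_n'/\|v_n'\|_\infty$ would converge to a nonzero, mean-zero, $2\pi$-periodic solution of $w'=Mw$. The eigenvalue condition excludes this.

Nondegeneracy in [BG] amounts to this eigenvalue condition together with $\ker M=\mathbb R\,ib$. In that case $b$ is a nondegenerate critical point of $f|_{X_+}$, and the circle has index $\pm1$. Clockwise relative equilibria are covered by replacing $\Gamma$ with $-\Gamma$.

## 5. Arbitrary vorticities

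We now replace relative equilibria by nested motions. Such hierarchical configurations go back to Khanin's work on quasi-periodic vortex motion [K]; see also [IS]. We close the orbits by the method of Birkhoff and Lewis [BL]: first solve the angle equations, then find a critical point of the action.

### 5.1 One cluster in the plane

In this subsection, $N\ge2$ is the size of one cluster. Suppose its total vorticity is positive. List the positive vortices first, so that all partial sums $\sigma_k=\Gamma_1+\dots+\Gamma_k$ are positive. Let $m_k$ be the centre of vorticity of the first $k$ vortices, and define the Jacobi coordinates
$$
w_k=z_{k+1}-m_k,\qquad \gamma_k=\frac{\sigma_k\Gamma_{k+1}}{\sigma_{k+1}},\qquad 1\le k\le p=N-1 .
$$
Induction gives $Q(z)=\sigma_N|m_N|^2+\sum_k\gamma_k|w_k|^2$. Equation (1) says that $dK[\xi]=\operatorname{Re}\langle\xi,-i\dot z\rangle$ for all $\xi$. In the new coordinates it therefore reads
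$$
\gamma_k\dot w_k=i\nabla_{w_k}K,\qquad \sigma_N\dot m_N=i\nabla_{m_N}K .
$$
In polar coordinates $w_k=\rho_ke^{i\theta_k}$, the first equation becomes
$$
\gamma_k\dot\rho_k=-\rho_k^{-1}\partial_{\theta_k}K,\qquad\gamma_k\dot\theta_k=\rho_k^{-1}\partial_{\rho_k}K.\tag{6}
$$
The planar Hamiltonian $K_0$ depends only on $w$. Angles along solutions are always lifted continuously to $\mathbb R$.

A **twist torus** with rotation vector $\nu\in\mathbb Z^p$ is a real-analytic map $\rho^*:\mathbb T^p\to(0,\infty)^p$ such that, for every $\theta\in\mathbb T^p=(S^1)^p$, the planar solution starting at $(\rho^*(\theta),\theta)$ has these properties:

- it exists on $[0,2\pi]$, without collisions and with all $w_k\ne0$;
- $\theta(2\pi)=\theta+2\pi\nu$;
- the matrix $\partial\theta(2\pi)/\partial\rho(0)$ is invertible.

The torus need not be invariant.

**Lemma 6.** *There is a twist torus with $\nu_p=1$. If $N\ge3$, then $\nu_1$ can be any sufficiently large integer.*

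*Proof.* For $N=2$, the radius is constant and $\dot\theta=\sigma_2/\rho^2$. Take $\rho^*=\sqrt{\sigma_2}$.

Let $N\ge3$. Merge the first two vortices into one of strength $\sigma_2$ at $m_2$. The merged system has Jacobi coordinates $x=(w_2,\dots,w_p)$, with the same weights $\gamma_k$. Denote its Hamiltonian by $\tilde K_0$, its vector field by $\mathcal X$, and its flow by $\Theta^t$. By induction, it has a twist torus $\tilde\rho^*$ whose rotation vector $\tilde\nu$ has last entry $1$. We keep $x$ in a small compact neighbourhood of the corresponding orbit segments.

Since $z_1=m_2-\Gamma_2w_1/\sigma_2$ and $z_2=m_2+\Gamma_1w_1/\sigma_2$, the terms linear in $w_1$ cancel. Hence
$$
K_0=\Gamma_1\Gamma_2\log|w_1|+\tilde K_0(x)+R(x,w_1),
$$
where $R$ is analytic near $w_1=0$ and $R=O(|w_1|^2)$.

For a large integer $n$, put $w_1=n^{-1/2}\varrho e^{i\varphi}$, with $\varrho$ near $\sqrt{\sigma_2}$, and $R_n(x,\varrho,\varphi)=nR(x,w_1)$. Every derivative of $R_n$ is bounded uniformly in $n$. By (6),
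$$
\dot\varphi=\frac{n\sigma_2}{\varrho^2}+\frac{\partial_\varrho R_n}{\gamma_1\varrho},\qquad
\dot\varrho=-\frac{\partial_\varphi R_n}{\gamma_1\varrho},\qquad
\dot x=\mathcal X(x)+O(1/n).
$$
Here and below, $O(1/n)$ terms obey the same bound after differentiation in $x$ and the radial variable, uniformly in $\varphi$.

We have $\dot\varphi>0$ for large $n$. So we may use $\psi=(\varphi-\varphi_0)/n\in[0,2\pi]$ as the independent variable. Then
$$
\frac{dt}{d\psi}=\frac{\varrho^2}{\sigma_2}+O(1/n),\qquad
\frac{d\varrho}{d\psi}=-\frac{\varrho\,\partial_\varphi R_n}{\Gamma_1\Gamma_2}+O(1/n).
$$
The near-identity substitution
$$
\hat\varrho=\varrho+\frac{\varrho\,R_n(x,\varrho,\varphi_0+n\psi)}{n\,\Gamma_1\Gamma_2}
$$
cancels the oscillating term. The system becomes
$$
\frac{d\hat\varrho}{d\psi}=O(1/n),\qquad
\frac{dt}{d\psi}=\frac{\hat\varrho^2}{\sigma_2}+O(1/n),\qquad
\frac{dx}{d\psi}=\frac{\hat\varrho^2}{\sigma_2}\mathcal X(x)+O(1/n).
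$$

Let $t_n$ and $x_n$ be the values of $t$ and $x$ at $\psi=2\pi$, starting from $t=0$. Apply Gronwall's inequality to this system and to its variational equation. For initial data $(\varrho_0,x_0)$ in a fixed neighbourhood of $\{\sqrt{\sigma_2}\}\times\operatorname{graph}\tilde\rho^*$, the solution exists for $0\le\psi\le2\pi$, and
$$
(t_n,x_n)\longrightarrow\Big(\frac{2\pi\varrho_0^2}{\sigma_2},\ \Theta^{2\pi\varrho_0^2/\sigma_2}(x_0)\Big).
$$
The convergence is $C^1$ in $(\varrho_0,x_0)$ and uniform in $\varphi_0$. The whole $x$-trajectories converge, so the lifted angles $\tilde\theta_n$ of $x_n$ converge in the same sense.

Write $x_0=(\tilde\rho_0,\tilde\theta_0)$ in polar coordinates, and consider the equations
$$
t_n=2\pi,\qquad\tilde\theta_n=\tilde\theta_0+2\pi\tilde\nu\tag{7}
$$
for the unknown radii $(\varrho_0,\tilde\rho_0)$. The limiting equations have the solution $(\sqrt{\sigma_2},\tilde\rho^*(\tilde\theta_0))$. Their Jacobian there is block triangular and invertible, uniformly on the compact torus of initial angles. Hence, for large $n$, (7) has a unique nearby solution, again with invertible Jacobian. This solution depends analytically on $(\varphi_0,\tilde\theta_0)\in\mathbb T^p$. We obtain the first two properties of a twist torus, with $\nu=(n,\tilde\nu)$.

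For the third property, take a variation of the initial radii for which $\delta\varphi(2\pi)=0$ and $\delta\tilde\theta(2\pi)=0$ at the fixed time $t=2\pi$. Differentiating $\varphi(t_n)=\varphi_0+2\pi n$ gives $\dot\varphi\,\delta t_n=0$, so $\delta t_n=0$. It follows that $\delta\tilde\theta_n=0$. The Jacobian of (7) is invertible, so the variation is zero. ∎

The transformation $(z,\Gamma)\mapsto(\bar z,-\Gamma)$ preserves the planar equations. So a cluster of negative total vorticity also has twist tori, with $\nu$ replaced by $-\nu$.

### 5.2 Proof of Theorem 3

In case (i), write $A=\{a_0\}$, and let $U$ be a small ball around $a_0$ whose closure contains no other critical point of $\mathcal H$.

*Step 1: scaling.* Let $c\in\mathbb C^\ell$ collect the cluster centres. Let $W\in\mathbb C^p$, now with $p=N-\ell\geq1$, collect all Jacobi vectors. Then
$$
K=K^*(W)+P(c,W),
$$
where $K^*$ is the sum of the planar Hamiltonians of the clusters. The function $P$ is $C^2$ near $\overline U\times\{0\}$, and $P(c,0)=\mathcal H(c)$.

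With $W=rw$ and $t=r^2s$, equation (1) becomes
$$
\gamma_kw_k'=i\nabla_{w_k}\big(K^*(w)+P(c,rw)\big),\qquad
\kappa_jc_j'=ir^2\nabla_{c_j}P(c,rw).\tag{8}
$$
This system is $C^1$ in $(r,w,c)$ for $r$ near $0$, of either sign. At $r=0$, the centres are constant and $w$ follows the product of the planar flows.

Take the product $\rho^*$ of twist tori from Lemma 6. Its rotation vector $\nu$ has an entry equal to $\pm1$. We impose the boundary conditions
$$
\theta(0)=\theta,\qquad\theta(2\pi)=\theta+2\pi\nu,\qquad c(0)+c(2\pi)=2a .\tag{9}
$$
At $r=0$ they are solved by $\rho(0)=\rho^*(\theta)$ and $c(0)=a$, with invertible Jacobian in $(\rho(0),c(0))$. The implicit function theorem gives solutions of (8) and (9) for small $|r|$, all $\theta\in\mathbb T^p$, and all $a$ near $\overline U$. They are $C^1$ in $(r,\theta,a)$.

Along these solutions, define the $C^1$ functions
$$
D_k=\frac{\gamma_k}2\big(\rho_k(0)^2-\rho_k(2\pi)^2\big),\qquad
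M_j=\int_0^{2\pi}\nabla_{c_j}P(c,rw)\,ds .
$$
We have $c_j(2\pi)-c_j(0)=ir^2M_j/\kappa_j$. So for $r>0$, the solution is $2\pi$-periodic exactly when $(D,M)=0$.

*Step 2: $(D,M)$ is a gradient.* For $r\ne0$, put
$$
\mathcal A_r(\theta,a)=\int_0^{2\pi}\Big(K^*(w)+P(c,rw)-\sum_k\frac{\gamma_k}2\rho_k^2\theta_k'-\sum_j\frac{\kappa_j}{2r^2}\operatorname{Im}\big(\overline{(c_j-a_j)}\,c_j'\big)\Big)ds .
$$
For a variation of $(\theta,a)$, integration by parts gives
$$
\delta\!\int\tfrac12\rho_k^2\theta_k'\,ds=\int\operatorname{Im}(\overline{\delta w_k}\,w_k')\,ds+\tfrac12\big[\rho_k^2\big]_0^{2\pi}\,\delta\theta_k,
$$
$$
\delta\!\int\tfrac12\operatorname{Im}\big(\overline{(c_j-a_j)}\,c_j'\big)ds=\int\operatorname{Im}(\overline{\delta c_j}\,c_j')\,ds-\operatorname{Im}\big(\overline{\delta a_j}\,[c_j]_0^{2\pi}\big).
$$
The first formula uses that $\delta\theta_k$ is the same at both endpoints. In the second, the other boundary term vanishes because, by (9), both $c_j-a_j$ and its variation change sign between the endpoints.

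By (8), the variation of $K^*+P$ equals
$$
\sum_k\gamma_k\operatorname{Im}(\overline{\delta w_k}\,w_k')+r^{-2}\sum_j\kappa_j\operatorname{Im}(\overline{\delta c_j}\,c_j').
$$
All integral terms in $\delta\mathcal A_r$ therefore cancel. What remains is $\sum_kD_k\,\delta\theta_k+\sum_j\operatorname{Re}(\overline{\delta a_j}M_j)$. Thus
$$
\nabla\mathcal A_r=(D,M).\tag{10}
$$

Since $c'$ and $c-a$ are $O(r^2)$, the last term of $\mathcal A_r$ is $O(r^2)$. Hence, uniformly on $\mathbb T^p\times\overline U$,
$$
\mathcal A_r(\theta,a)\longrightarrow\mathcal A_0(\theta,a)=\mathcal A^*(\theta)+2\pi\mathcal H(a),
$$
where $\mathcal A^*$ is the planar part of the action. The same computation proves (10) for $r=0$.

*Step 3: a critical point.* Consider case (ii). By uniform convergence, for small $r$ the minimum, or maximum, of $\mathcal A_r$ on $\mathbb T^p\times\overline U$ is attained in the interior. The $a$-component of any such extremum point approaches $A$ as $r\to0$.

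In case (i) we use the Conley index [C]. The point $a_0$ is an isolated invariant set of the gradient flow of $\mathcal H$. The Euler characteristic of its rational homology index $CH_*(a_0)$ equals its Brouwer index up to sign [M]. So $CH_*(a_0)\ne0$.

The gradient flow of $\mathcal A_0$ is a product flow, for which $\mathbb T^p\times\overline U$ isolates $\mathbb T^p\times\{a_0\}$. The homology index of this set is $H_*(\mathbb T^p)\otimes CH_*(a_0)\ne0$. By (10), the gradient flows of $\mathcal A_r$ depend continuously on $r$. The continuation property shows that, for small $r$, the set $\mathbb T^p\times\overline U$ contains a nonempty compact invariant set, and hence a critical point. Its $a$-component tends to $a_0$, because $M\to2\pi\nabla\mathcal H(a)$ uniformly.

In both cases we obtain a solution of (1) with period $T=2\pi r^2$ for every small $r>0$, with the stated asymptotics. One Jacobi vector has winding number $\pm1$, so the period is minimal. If a cluster has at least three vortices, Lemma 6 supplies infinitely many rotation vectors, and hence infinitely many distinct families.

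*Step 4: continuity.* If $g$ is analytic, then $(D,M)$ is analytic in $(r,\theta,a)$. By Step 3, the semianalytic set $\{D=0,\ M=0,\ r>0\}$ accumulates at a point $(0,\theta_*,a_*)$ with $a_*\in A$. The curve selection lemma [Lo] gives an analytic arc that starts at this point and otherwise lies in the set.

Along the arc, $r$ is analytic and nonconstant, so it is strictly increasing near the starting point. Reparametrizing by $T=2\pi r^2$ gives a continuous family. ∎

## 6. Proof of the Main Theorem

In the classical case, $g$ is real analytic and $G>0$. If $\omega_a$ denotes harmonic measure, then
$$
h(a)=-\frac1{2\pi}\int_{\partial\Omega}\log|a-\xi|\,d\omega_a(\xi).
$$
As $a$ tends to a regular boundary point, $\omega_a$ converges weakly to the Dirac mass at that point. Since $-\log|a-\xi|$ is bounded below, it follows that $h(a)\to\infty$.

*Part 1.* If $\sigma\ne0$, use a single cluster. Then $\mathcal H=\pi\sigma^2h$ has compact sublevel sets.

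If $\sigma=0$ and $N\ge3$, use the clusters $\{1,\dots,N-1\}$ and $\{N\}$. Their total vorticities are $-\Gamma_N$ and $\Gamma_N$, and
$$
\mathcal H(a_1,a_2)=\pi\Gamma_N^2\big(2G(a_1,a_2)+h(a_1)+h(a_2)\big).
$$
This function has compact sublevel sets in $\mathcal F_2(\Omega)$.

In both cases, Theorem 3(ii) applies to the set of global minimum points and gives all the assertions.

*Part 2.* Let $\mathbf n$ be the outer normal at the boundary point nearest to $a$. In a smooth bounded domain one has the standard asymptotics
$$
\nabla h(a)=\frac{\mathbf n+o(1)}{2\pi\operatorname{dist}(a,\partial\Omega)}\qquad(a\to\partial\Omega);
$$
see [BF]. Hence $\operatorname{Crit}h$ is compact. By (PH), $\deg(\nabla h,\operatorname{Crit}h)=\chi(\Omega)$, which is nonzero unless $\Omega$ is doubly connected. Theorem 2(d) completes the proof. ∎

## References

[A] J. C. Alexander, *A primer on connectivity*, Lecture Notes in Math. 886, Springer, 1981.

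[AY] J. C. Alexander, J. A. Yorke, *Global bifurcations of periodic orbits*, Amer. J. Math. 100 (1978).

[BF] C. Bandle, M. Flucher, *Harmonic radius and concentration of energy; hyperbolic radius and Liouville's equations*, SIAM Rev. 38 (1996).

[BD] T. Bartsch, Q. Dai, *Periodic solutions of the N-vortex Hamiltonian system in planar domains*, J. Differential Equations 260 (2016); arXiv:1403.4533.

[BG] T. Bartsch, B. Gebhard, *Global continua of periodic solutions of singular first-order Hamiltonian systems of N-vortex type*, Math. Ann. 369 (2017); arXiv:1604.01576.

[BM] T. Bartsch, J. Mawhin, *The Leray–Schauder degree of $S^1$-equivariant operators associated to autonomous neutral equations in spaces of periodic functions*, J. Differential Equations 92 (1991).

[BS] T. Bartsch, M. Sacchet, *Periodic solutions with prescribed minimal period of vortex type problems in domains*, Nonlinearity 31 (2018); arXiv:1608.06775.

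[BL] G. D. Birkhoff, D. C. Lewis, *On the periodic motions near a given periodic motion of a dynamical system*, Ann. Mat. Pura Appl. 12 (1934).

[C] C. Conley, *Isolated Invariant Sets and the Morse Index*, CBMS 38, AMS, 1978.

[DGB] Q. Dai, B. Gebhard, T. Bartsch, *Periodic solutions of N-vortex type Hamiltonian systems near the domain boundary*, SIAM J. Appl. Math. 78 (2018).

[FW] J. Féjoz, Q. Wang, *On the dynamics of two vortices in a domain*, arXiv:2611.37638.

[Ge] B. Gebhard, *Periodic solutions for the N-vortex problem via a superposition principle*, Discrete Contin. Dyn. Syst. 38 (2018); arXiv:1708.08888.

[IS] S. Ibrahim, S. Shen, *Long-time stability of hierarchical point vortex configurations*, arXiv:2609.23719.

[IMV] J. Ize, I. Massabò, A. Vignoli, *Degree theory for equivariant maps, the general $S^1$-action*, Mem. Amer. Math. Soc. 100 (1992).

[K] K. M. Khanin, *Quasi-periodic motions of vortex systems*, Physica D 4 (1982).

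[Lo] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS lecture notes, 1965.

[M] C. McCord, *On the Hopf index and the Conley index*, Trans. Amer. Math. Soc. 313 (1989).

[R] G. E. Roberts, *Morse theory and relative equilibria in the planar n-vortex problem*, Arch. Ration. Mech. Anal. 228 (2018); arXiv:1709.01242.

[Sh] M. Shub, *Appendix to Smale's paper: Diagonals and relative equilibria*, Lecture Notes in Math. 197, Springer, 1971.

[X] J. Xue, *Generic finiteness of rotating relative equilibria in the planar N-vortex problem*, arXiv:2611.19478.
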